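\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alem}[thm]{Lemma}
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{acor}[thm]{Corollary}
\newtheorem{algo}{Algorithm}
\newenvironment{adem}{\par\noindent{\bf Proof: }}{\hfill\rule{2mm}{3mm}\par\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathsf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\un}{\mathbf 1}
\newcommand{\rmd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\hmin}{\underline h}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Accuracy and efficiency of metadynamics for the computation of transition times}
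\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider infrequent metadynamics, an adaptive biasing method of Wang--Landau type used to compute the kinetics of rare events. A hill is added to the potential every $\tau$ units of time, and the physical time is estimated by integrating the importance weight along the biased trajectory. We prove that this procedure is correct for the overdamped Langevin dynamics when the collective variable is one coordinate, the potential is $\rho$-convex in the other coordinates, and the mixed second derivative is bounded by $M$. Laplace transforms of first passage times and laws of arrival points are recovered with error $\tau^{-c+o(1)}$, where $c=\rho/\sqrt{\rho^2+M^2}$. The number of hills is logarithmic in the physical time. The free energy may have any number of wells, and the estimates do not involve the dimension. At small temperature, exponentially rare transitions are therefore simulated in polynomial time. We also prove that the exponent $c$ is optimal.
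\end{abstract}

\section{Introduction}

Molecular simulation is used to compute two kinds of quantities for a dynamics such as
\begin{equation}\label{eq:OL}
\rmd X^0_t=-\nabla U(X^0_t)\,\rmd t+\sqrt2\,\rmd B_t .
\end{equation}
Thermodynamic quantities are averages under the invariant law $\pi=\e^{-U}\rmd x$. Kinetic quantities are transition times and the locations where transitions end. Both are out of reach of direct simulation when \eqref{eq:OL} is metastable, because transition times grow exponentially with the barriers.

Adaptive biasing methods, such as the Wang--Landau algorithm \cite{WL} and metadynamics \cite{LP,BBP}, add to $U$ a potential $V_t$ which grows at the visited values of a collective variable $Z_t$. Their mathematical theory deals with the limit of the bias and with reweighted averages, see \cite{FJKLS,FJLS,BB,JLZ,DPV,BR}. Fort, Jourdain, Leli\`evre and Stoltz \cite{FJLS} also ask how fast such an algorithm leaves a metastable state. They answer by a formal computation on a three-state model and by numerical experiments.

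Tiwary and Parrinello \cite{TP} claimed that this accelerated exit also reveals the \emph{unbiased} exit time. Following hyperdynamics \cite{Voter} and conformational flooding \cite{Grub}, they read time on the clock
\begin{equation}\label{eq:clock}
S_t:=\int_0^t \e^{V_{t'}(Z_{t'})}\,\rmd t' ,
\end{equation}
and they add hills to the bias only at widely spaced times. This method, called infrequent metadynamics, is now a standard way to compute rates. Its derivation supposes that the system stays in local equilibrium and that the transition states receive no bias. The user cannot enforce these hypotheses, since the bias is produced by the trajectory. Errors of several orders of magnitude are indeed observed with imperfect collective variables \cite{KDP,BRH,MSCH,PMCH}. The closest rigorous result we know is that of Leli\`evre and Nier \cite{LN}. It justifies hyperdynamics in the small temperature limit, for a \emph{fixed} bias which is \emph{assumed} to vanish near the boundary of the metastable state.

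Our first result, Theorem~\ref{thm:main}, justifies the adaptive algorithm without either hypothesis. We assume that $U$ is $\rho$-convex in the directions transverse to the collective variable, and that the mixed second derivative is at most $M$. If hills are added with period $\tau$, the kinetics read on the clock \eqref{eq:clock} is correct up to an error
\begin{equation}\label{eq:c}
\tau^{-c+o(1)},\qquad c:=\frac{\rho}{\sqrt{\rho^2+M^2}} .
\end{equation}
The bound is non-asymptotic and its prefactor is polynomial in the barrier heights. Nothing is assumed on the shape of the free energy, exit times need not be exponentially distributed, and the ratio $M/\rho$ need not be small. The number of hills needed to reach a given physical time is logarithmic in that time.

Our second result, Theorem~\ref{thm:sharp}, shows that the exponent in \eqref{eq:c} cannot be improved, whatever the value of $c\in(0,1)$. One might expect an error of order $1/\tau$, the probability that a hill is added during a barrier crossing. This is false, even though all conditional measures are Gaussian in our example.

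The proof combines three classical ideas. The error is written as a telescoping sum involving solutions of Poisson equations, as in stochastic approximation \cite{FJLS}. The transverse variables are handled by a coupling with a change of measure \cite{Hairer,ATW}. Herbst's argument \cite{BGL} then turns this coupling into a reverse H\"older inequality, which holds for every bias and produces the exponent $c$. We treat a one-dimensional Cartesian collective variable and hills centered on a grid. Nonlinear or multidimensional collective variables and the kinetic Langevin dynamics are not covered.

The algorithm is described in Section~\ref{sec:algo} and the results are stated in Section~\ref{sec:results}. Section~\ref{sec:temp} specializes them to small temperatures. All proofs are in Section~\ref{sec:proofs}.

\section{The infrequent metadynamics algorithm}\label{sec:algo}

\subsection{The algorithm}

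Let $d\ge5$ and $n\ge1$ be integers, $\T:=\R/d\Z$ and $\X:=\T\times\R^n$. A point of $\X$ is written $x=(z,y)$, and $z$ is the collective variable. The strata are $\X_i:=[i-\frac12,i+\frac12)\times\R^n$ for $i\in\Z/d\Z$.

The shape of a hill is a smooth function $\chi:\T\to[0,1]$ such that $\sum_i\chi(\cdot-i)=1$. We require that $\chi=1$ on $[-\frac14,\frac14]$, $\chi\ge\frac12$ on $[-\frac12,\frac12]$, and $\chi=0$ outside $[-\frac34,\frac34]$. Fix $\hmin\in(0,1]$ and a period $\tau\ge3$.

\begin{algo}\label{algo}
Start from $X_0\in\X$ and $v_0=0\in\R^d$. For $m\ge0$:
\begin{itemize}
\item For $t\in[m\tau,(m+1)\tau)$, set $V_t:=\sum_i v_m(i)\chi(\cdot-i)$, and let $X_t=(Z_t,Y_t)$ solve
\begin{equation}\label{eq:biased}
\rmd X_t=-\nabla(U+V_t)(X_t)\,\rmd t+\sqrt2\,\rmd B_t .
\end{equation}
\item Let $i_{m+1}$ be the index of the stratum which contains $X_{(m+1)\tau}$.
\item Set $v_{m+1}(i):=v_m(i)+h_{m+1}\un_{i=i_{m+1}}$. The height $h_{m+1}\in[\hmin,1]$ is a prescribed function of $(i_1,\dots,i_{m+1})$.
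\end{itemize}
The estimated physical time is the clock $S_t$ defined by \eqref{eq:clock}.
\end{algo}

\subsection{Relationship with other adaptive techniques}

Constant heights give the original metadynamics. The choice $h_{m+1}=\max(\hmin,\e^{-v_m(i_{m+1})/\Delta T})$ gives the well-tempered rule \cite{BBP} with a minimal height. In terms of the weights $\tilde\theta_m(i)=\e^{v_m(i)}$, the last step is the multiplicative Wang--Landau update of \cite{FJLS}. The function $\chi$ smooths the bias between strata, so that \eqref{eq:biased} makes sense.

\subsection{Discussion of the clock}

This paragraph is heuristic and is not used in the proofs. For a fixed bias $V$, the biased process read on the clock $S$ is reversible with respect to $\pi$ itself, with Dirichlet form $\int|\nabla f|^2\e^{-V}\rmd\pi$. The bias thus leaves the equilibrium unchanged and only lowers the mobility. This is harmless at places which do not limit the rate.

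A hill typically falls in a stratum where the process spends a time $N\gtrsim\tau$, so that it escapes at a rate $1/N$ on average. However, the escape probability $\omega$ depends on $y$. The fraction of the total resistance located in the stratum is of order $N\,\E[\omega^2]$. Depending on how concentrated $\omega$ is, this can be anything between $1/N$ and $1$. We will show that it is at most about $N^{-c}$.

\section{Accuracy and efficiency of the algorithm}\label{sec:results}

\subsection{General assumptions}

The potential $U:\X\to\R$ is smooth and $\pi=\e^{-U}\rmd x$ is a probability measure. The free energy is $F(z):=-\ln\int\e^{-U(z,y)}\rmd y$, and $\pi_z$ is the conditional law of $y$ given $z$.

\begin{itemize}
\item[{\bf A1}] There are $\rho>0$ and $M\ge0$ such that $\nabla_y^2U\ge\rho\,\mathrm{Id}$ and $|\nabla_y\partial_zU|\le M$ on $\X$.
\item[{\bf A2}] One has $\rho\le1$, $M\le1$ and $|F'|\le1$.
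\item[{\bf A3}] The initial conditions $X_0$ and $X_0^0$ have the same law, which is bounded by $\e^H\pi$ for some $H\ge0$.
\end{itemize}

Assumption A1 is the convex form of the usual conditions on a collective variable \cite{LRS,LL}. Assumption A2 only asks that the strata be narrow enough. It is obtained by a change of units which does not affect the exponent $c$ of \eqref{eq:c}, see Section~\ref{sec:scaling}. Under A2, $\pi(\X_i)\ge\e^{-d/2}/d$. Hence $\pi$ conditioned on any union of strata satisfies A3 with $H=2d$.

\subsection{Main results}

We compare the two dynamics by stopping them at a rate which depends on the collective variable. Let $k:\T\to(0,\infty)$ be continuous and let $E$ be an independent exponential variable with mean one. Define the killing times $\zeta$ and $\zeta^0$ by
\[
\int_0^{\zeta}k(Z_t)\,\rmd S_t=E,\qquad \int_0^{\zeta^0}k(Z^0_t)\,\rmd t=E .
\]
A lower bound $s$ on $k$ plays the role of the inverse of the physical time horizon.

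\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $\hmin$, with the following property. Assume A1--A3, let $\tau\ge3$ and $s\in(0,1]$, and set
\[
\varepsilon:=C\rho^{-C}d^5\Big(1+H+\ln\frac1s\Big)^3\e^{C\sqrt{\ln\tau}}\,\tau^{-c},
\qquad
m_\star:=\Big\lceil Cd\Big(\ln\frac1s+\sqrt{\ln\tau}\Big)\Big\rceil .
\]
\begin{itemize}
\item[(i)] For every continuous $k:\T\to[s,\infty)$ and every measurable $g:\X\to[0,1]$,
\[
\big|\E[g(X_\zeta)]-\E[g(X^0_{\zeta^0})]\big|\le\varepsilon .
\]
\item[(ii)] The physical time $1/s$ is reached within $m_\star$ periods: $\P(S_{m_\star\tau}\le1/s)\le\varepsilon$.
\end{itemize}
\end{thm}

No upper bound on $k$ enters the estimate, so first passage times are covered as a limiting case.

\begin{acor}\label{cor:hit}
Let $O\subset\T$ be open and nonempty. Let $T$ and $T^0$ be the first times at which $Z$ and $Z^0$ enter $O$. With the notation of Theorem~\ref{thm:main}, for every measurable $g:\X\to[0,1]$,
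\[
\Big|\E\big[\e^{-sS_T}g(X_T)\big]-\E\big[\e^{-sT^0}g(X^0_{T^0})\big]\Big|\le\varepsilon .
\]
\end{acor}

For instance, if $T^0$ is exponential with rate $\lambda\le1$, then $\E[\e^{-sS_T}]$ is within $\varepsilon$ of $\lambda/(\lambda+s)$. For $s$ of order $\lambda$, this determines $\lambda$ with a \emph{relative} error $O(\varepsilon)$, however small $\lambda$ is.

\begin{thm}\label{thm:sharp}
Let $0<c<c'<1$. There is a sequence of data $(U,\tau,s,k,g)$ as in Theorem~\ref{thm:main}, with $n=1$, $H=0$, $\rho/\sqrt{\rho^2+M^2}=c$ and $\tau\to\infty$, such that $d+\rho^{-1}+\ln(1/s)=O(\ln\tau)$ and, for any choice of the heights in $[\hmin,1]$,
\[
\E[g(X_\zeta)]\le\E[g(X^0_{\zeta^0})]-\tau^{-c'} .
\]
\end{thm}

Along this sequence, Theorem~\ref{thm:main} gives $\varepsilon=\tau^{-c+o(1)}$, so the exponent is optimal. In the example, $\E[g(X_\zeta)]$ is the probability that a reaction occurs before an exponential time. The algorithm thus underestimates the rate, as is observed in practice \cite{BRH,PMCH}.

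\subsection{The main estimates}\label{sec:estimates}

We fix $k\ge s$ and $g$ as in Theorem~\ref{thm:main}. A parameter $\kappa\ge1$ will bound the local oscillation of the bias. We write $A\lesssim A'$ for $A\le C\rho^{-C}\e^{C\kappa}A'$, with $C$ universal.

\paragraph{A fixed bias.} For a smooth $V:\T\to[0,\infty)$, let $\mu_V:=\e^{-V}\pi$, a measure of mass at most one. On $H^1(\pi)$, define
\[
\cE_V(f,\varphi):=\int\nabla f\cdot\nabla\varphi\,\rmd\mu_V+\int kf\varphi\,\rmd\pi,\qquad \cE_V(f):=\cE_V(f,f).
\]
This is the Dirichlet form on $L^2(\mu_V)$ of the diffusion in the potential $U+V$, killed at rate $k\e^V$. Its semigroup $P_t^V$ is symmetric and has norm at most $\e^{-st}$ on every $L^q(\mu_V)$. Let $u_V(x)\in[0,1]$ be the expectation of $g$ at the killing position, for this diffusion started at $x$. Then
\begin{equation}\label{eq:u}
\forall\varphi\in H^1(\pi),\qquad \cE_V(u_V,\varphi)=\int kg\varphi\,\rmd\pi .
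\end{equation}
To a stratum $i$ we attach the arc $J_i:=[i-2,i+2]$, the window $W_i:=J_i\times\R^n$, and
\begin{equation}\label{eq:N}
a_i:=\mu_V(W_i),\qquad \nu_i:=a_i^{-1}\un_{W_i}\mu_V,\qquad N_i:=a_i\sup_{f\ne0}\frac{\nu_i(f)^2}{\cE_V(f)} .
\end{equation}
The number $N_i$ is the mean time spent in $W_i$ before killing, starting from $\nu_i$.

\begin{aprop}\label{prop:hill}
Assume A1--A2. Suppose that the oscillation of $V$ on $J_i$ is at most $4\kappa$. Let $V^+$ be smooth with $0\le V^+-V\le\un_{[i-1,i+1]}$. Then
\[
\nu_i\big(|u_{V^+}-u_V|\big)\lesssim N_i^{-c}\sqrt{\ln(3+N_i)} .
\]
\end{aprop}

\paragraph{The adaptive bias.} A \emph{history} is a finite sequence $\sigma=(i_1,\dots,i_m)$ of strata. Its length is $|\sigma|=m$, and $\sigma i$ is its extension by $i$. It determines the vector $v_\sigma$ and the bias $V_\sigma$ used during $[m\tau,(m+1)\tau)$. We write $\mu_\sigma,\cE_\sigma,P^\sigma_t,u_\sigma$ accordingly.

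Let $P(\sigma)$ be the probability that $\zeta>m\tau$ and that the first $m$ hills fall in the strata listed in $\sigma$. Let $q_\sigma\mu_\sigma$ be the law of $X_{m\tau}$ restricted to this event, and let $p_\sigma:=P^\sigma_\tau q_\sigma$. By the Markov property and the symmetry of $P_\tau^\sigma$,
\begin{equation}\label{eq:rec}
q_{\sigma i}\,\mu_{\sigma i}=\un_{\X_i}\,p_\sigma\,\mu_\sigma .
\end{equation}
The error created by the next hill is
\[
R_\sigma:=\sum_i\int_{\X_i}p_\sigma\,(u_{\sigma i}-u_\sigma)\,\rmd\mu_\sigma .
\]
We call \emph{tree} a finite nonempty set $\cG$ of histories which contains all prefixes of its elements, including the empty history $\emptyset$. Its boundary is $\partial\cG:=\{\sigma i\notin\cG:\sigma\in\cG\}$, and $P(\partial\cG):=\sum_{\sigma\in\partial\cG}P(\sigma)$.

\begin{alem}\label{lem:tele}
For every tree $\cG$,
\[
\Big|\E[g(X_\zeta)]-\E[g(X^0_{\zeta^0})]-\sum_{\sigma\in\cG}R_\sigma\Big|\le P(\partial\cG).
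\]
\end{alem}

For $m\ge0$, set $\delta_m:=\tau^{-1}d^{-m}$ and $L_m:=2+H+m(1+\ln d)+\ln\tau$.

\begin{aprop}\label{prop:period}
Assume A1--A3. If $|\sigma|=m$ and $|v_\sigma(i)-v_\sigma(i+1)|\le\kappa$ for all $i$, then
\[
|R_\sigma|\lesssim d\,L_m^2\sqrt{\ln\tau}\,\Big(\tau^{-c}\e^{-s\tau/2}P(\sigma)+\delta_m\Big).
\]
\end{aprop}

Theorem~\ref{thm:main} follows once we show that, with high probability, the algorithm keeps $\kappa$ of order $\sqrt{\ln\tau}$ and uses few hills.

\section{The small temperature regime}\label{sec:temp}

\subsection{Polynomial cost}\label{sec:scaling}

Consider, in physical units, the dynamics
\begin{equation}\label{eq:phys}
\rmd\tilde X_{\tilde t}=-\nabla\tilde U(\tilde X_{\tilde t})\,\rmd\tilde t+\sqrt{2/\beta}\,\rmd\tilde B_{\tilde t}
\end{equation}
on $(\R/\Lambda\Z)\times\R^n$, with $\beta\ge1$. Suppose that $\tilde U$ satisfies A1 with constants $\tilde\rho,\tilde M$. Suppose also that the mean force, the conditional mean of $\partial_{\tilde z}\tilde U$, is bounded by a constant $A$.

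Use $d$ strata of width $\ell=\Lambda/d$, and set $\tilde x=\ell x$ and $\tilde t=\beta\ell^2t$. Then \eqref{eq:phys} becomes \eqref{eq:OL} with $U=\beta\tilde U(\ell\,\cdot)$ up to a constant, and
\[
\rho=\beta\ell^2\tilde\rho,\qquad M=\beta\ell^2\tilde M,\qquad |F'|\le\beta\ell A .
\]
Thus A2 holds for $d=\lceil C'\beta\rceil$, where $C'$ depends on $\Lambda,A,\tilde\rho,\tilde M$. Then $\rho^{-1}=O(\beta)$, while $c=\tilde\rho/(\tilde\rho^2+\tilde M^2)^{1/2}$ does not depend on $\beta$.

Take $H=O(\beta)$ and a horizon $1/s=\e^{O(\beta)}$. Theorem~\ref{thm:main} gives an error at most $\beta^{O(1)}\tau^{-c+o(1)}$ after $O(\beta^2+\beta\sqrt{\ln\tau})$ periods. An accuracy $\varepsilon_0$ is therefore obtained with a total simulated time which is polynomial in $\beta$ and $1/\varepsilon_0$. Direct simulation requires a time $1/s$.

\subsection{A two-dimensional example}\label{sec:example}

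Let $c\in(0,1)$, $\tilde M:=\sqrt{1-c^2}$ and $\Delta:=1/(2c)$, and let $\eta>0$ be small. On $(\R/6\Z)\times\R$, set
\[
\tilde U(\tilde z,\tilde y):=F_0(\tilde z)+\frac c2\big(\tilde y-y_0(\tilde z)\big)^2 .
\]
Here $y_0$ is smooth, $|y_0'|\le\tilde M/c$, and $y_0(\tilde z)=-\tilde M\tilde z/c$ on $[-1,1]$. The function $F_0$ is smooth, even and nonincreasing on $[0,3]$, with $F_0(\tilde z)=-\Delta\tilde z^2$ on $[-1,1]$ and $\min F_0\ge-\Delta-\eta$. Then A1 holds with the constants $c$ and $\tilde M$, so the exponent \eqref{eq:c} is $c$. The free energy is $\beta F_0$ up to a constant. For $|\tilde z|\le1$,
\begin{equation}\label{eq:saddle}
\tilde U(\tilde z,\tilde y)=-\frac c2\tilde z^2+\tilde M\tilde z\tilde y+\frac c2\tilde y^2 .
\end{equation}
This is a saddle with eigenvalues $\pm1$. If $\theta$ is the angle between its unstable direction and the axis of the collective variable, then $c=\cos2\theta$. Theorem~\ref{thm:sharp} is proved on this example.

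\section{Proofs}\label{sec:proofs}

We write $\bar f(z):=\pi_z(f(z,\cdot))$. By A1, the diffusions considered do not explode. By the Bakry--\'Emery criterion \cite{BGL}, $\pi_z$ satisfies
\begin{equation}\label{eq:LSI}
\mathrm{Ent}_{\pi_z}(f^2)\le\frac2\rho\,\pi_z(|\nabla_yf|^2),\qquad \Var_{\pi_z}(f)\le\frac1\rho\,\pi_z(|\nabla_yf|^2),
\end{equation}
and the Langevin semigroup $Q_t$ of $\pi_z$ multiplies Lipschitz constants by at most $\e^{-\rho t}$. Differentiating $\bar f$, and using $\Cov_{\pi_z}(f,\varphi)=\int_0^\infty\pi_z(\nabla_yf\cdot\nabla_yQ_t\varphi)\rmd t$, we obtain
\begin{equation}\label{eq:cov}
\bar f'=\pi_z(\partial_zf)-\Cov_{\pi_z}(f,\partial_zU),\qquad |\Cov_{\pi_z}(f,\partial_zU)|\le\frac M\rho\,\pi_z(|\nabla_yf|).
\end{equation}
In particular $|\bar f'|^2\le2\rho^{-2}\pi_z(|\nabla f|^2)$. By density, these relations hold for $f\in H^1(\pi)$ and almost every $z$.

If the oscillation of $V$ on $J_i$ is at most $4\kappa$, then $a_i\lesssim\e^{-F-V}\lesssim a_i$ on $J_i$ by A2. Integrating $\bar f'$ over $J_i$ and using \eqref{eq:LSI} then gives
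\begin{equation}\label{eq:PI}
\Var_{\nu_i}(f)+\sup_{J_i}|\bar f-\nu_i(f)|^2\lesssim\nu_i(|\nabla f|^2)\le\cE_V(f)/a_i .
\end{equation}

\subsection{A reverse H\"older inequality}

\begin{alem}\label{lem:RH}
Assume A1 and set $r:=\sqrt{\rho^2+M^2}$. Let $V:\T\to\R$ be smooth and let $(Z,Y)$ be the diffusion in the potential $U+V$. Let $\omega(x):=\E_x[\Phi]$, where $\Phi\in(0,1]$ is a measurable function of the whole path $(Z_t)_{t\ge0}$. Then, for every $z$, the function $\omega(z,\cdot)$ is Lipschitz, and
\begin{equation}\label{eq:RH}
|\nabla_y\omega|^2\le(r-\rho)\,\omega^2\ln\frac1\omega,\qquad \pi_z(\omega^2)\le\bar\omega(z)^{1+c}.
\end{equation}
\end{alem}

\begin{adem}
Let $(Z,Y)$ start from $(z,y)$ and let $y'\in\R^n$. Define $Y'=Y+D$, where $D_0=y'-y$ and
\[
\dot D_t=-\big(\nabla_yU(Z_t,Y_t+D_t)-\nabla_yU(Z_t,Y_t)\big)-(r-\rho)D_t .
\]
By convexity, $|D_t|\le\e^{-rt}|D_0|$. The pair $(Z,Y')$ starts from $(z,y')$ and solves the same equation as $(Z,Y)$, with $B_t$ replaced by $B_t+\int_0^t\Xi$, where
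\[
\Xi_t:=\tfrac1{\sqrt2}\Big(\partial_zU(Z_t,Y'_t)-\partial_zU(Z_t,Y_t),\,-(r-\rho)D_t\Big).
\]
The bias does not appear in $\Xi$, because both processes have the same first component. Since $M^2+(r-\rho)^2=2r(r-\rho)$,
\[
\int_0^\infty|\Xi_t|^2\rmd t\le2b,\qquad b:=\frac{r-\rho}4\,|y'-y|^2 .
\]
By Girsanov's theorem, $\omega(z,y')=\E[G\Phi]$ with a density $G$ such that $\E[G^q]\le\e^{q(q-1)b}$ for all $q>1$. H\"older's inequality and $\Phi\le1$ yield $\omega(z,y')\le\omega(z,y)^{1-1/q}\e^{(q-1)b}$. Optimizing over $q$ gives
\[
\sqrt{\ln(1/\omega(z,y'))}\ge\sqrt{\ln(1/\omega(z,y))}-\sqrt b .
\]
Hence $\sqrt{\ln(1/\omega)}$ is $\frac12\sqrt{r-\rho}\,$-Lipschitz in $y$. This gives the first inequality.

Let $\Gamma(q):=-\ln\pi_z(\omega^q)\ge0$ and $\gamma:=(r-\rho)/(2\rho)$. Apply \eqref{eq:LSI} to $\omega^{q/2}$, use the gradient bound, and divide by $\pi_z(\omega^q)$. This gives $\Gamma-q\Gamma'\le\gamma q^2\Gamma'$, which means that $\Gamma(q)(1+\gamma q)/q$ is nondecreasing. Therefore
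\[
\Gamma(2)\ge\frac{2(1+\gamma)}{1+2\gamma}\,\Gamma(1)=\Big(1+\frac\rho r\Big)\Gamma(1),
\]
which is the second inequality.
\end{adem}

\subsection{Proof of Proposition~\ref{prop:hill}}\label{sec:proofhill}

We drop the index $i$, and write $\cE=\cE_V$, $u=u_V$ and $u^+=u_{V^+}$. Since $|u^+-u|\le1$, we may assume that $N\ge N_0$, where $3\le N_0\lesssim1$ is chosen in Step 2.

For the diffusion in the potential $U+V$, define
\[
\omega(x):=\E_x\Big[\int_0^\infty (k\e^V)(Z_t)\exp\Big(-\int_0^t(k\e^V+\un_J)(Z_{t'})\,\rmd t'\Big)\rmd t\Big].
\]
This is the probability of being killed before the time spent in $W$ exceeds an independent exponential variable. Lemma~\ref{lem:RH} applies to $\omega$. By the Feynman--Kac formula, for all $\varphi\in H^1(\pi)$,
\begin{equation}\label{eq:omega}
\cE(\omega,\varphi)+a\nu(\omega\varphi)=\int k\varphi\,\rmd\pi,
\qquad\text{that is,}\qquad
\cE(1-\omega,\varphi)=a\nu(\omega\varphi).
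\end{equation}
Let $\psi$ be the maximizer in \eqref{eq:N}, normalized by $\nu(\psi)=1$. It satisfies
\begin{equation}\label{eq:psi}
\cE(\psi,\varphi)=\frac aN\,\nu(\varphi).
\end{equation}

\paragraph{Step 1: the mean of $\omega$.} Taking $\varphi=\psi$ in \eqref{eq:omega} gives $\nu(\omega\psi)=\nu(1-\omega)/N\le1/N$. By \eqref{eq:PI} and \eqref{eq:psi}, $\Var_\nu(\psi)\lesssim1/N$. Since $\omega^2\le\omega$,
\[
\nu(\omega)\le\frac1N+\sqrt{\nu(\omega)\Var_\nu(\psi)},\qquad\text{hence}\qquad\nu(\omega)\lesssim\frac1N .
\]

\paragraph{Step 2: the second moment of $\omega$.} Let $I(z):=\e^{-(F+V)(z)}\pi_z(\partial_z\omega)$. Test functions of $z$ alone in \eqref{eq:omega} show that
\[
I'=\un_J\,\e^{-F-V}\bar\omega-k\,\e^{-F}(1-\bar\omega)
\]
in the sense of distributions on $\T$. The right-hand side is a difference of two nonnegative functions. They have the same integral, namely
\begin{equation}\label{eq:balance}
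\int_\T k\,\e^{-F}(1-\bar\omega)\,\rmd z=a\nu(\omega)\lesssim\frac aN .
\end{equation}
Thus $|I(z)-I(i)|\lesssim a/N$ for all $z$.

Set $\lambda_N:=\sqrt{\ln N}/N$. Distinguishing the cases $t\ge N^{-2}$ and $t<N^{-2}$, one has $t\sqrt{\ln(1/t)}\le t\sqrt{2\ln N}+1/N$ on $(0,1]$. By \eqref{eq:RH} and Step 1, $\nu(|\nabla_y\omega|)\lesssim\lambda_N$. Therefore \eqref{eq:cov} gives
\[
\int_J\big|\bar\omega'-I(i)\,\e^{F+V}\big|\,\rmd z\lesssim\lambda_N .
\]
Average $\bar\omega(z+3)-\bar\omega(z)$ over $z\in[i-2,i-1]$. The result is $\lesssim1/N$ in absolute value by Step 1, so the last display implies $|I(i)|/a\lesssim\lambda_N$. It follows that $\int_J|\bar\omega'|\lesssim\lambda_N$, and then that $\sup_J\bar\omega\lesssim\lambda_N$.

We choose $N_0$ so that this forces $\sup_J\bar\omega\le1/2$. By \eqref{eq:balance} and \eqref{eq:RH},
\begin{equation}\label{eq:moment}
\int_Jk\,\e^{-F}\rmd z\lesssim\frac aN,\qquad
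\nu(\omega^2)\le\nu(\omega)\sup_J\bar\omega^{\,c}\lesssim\eta_N^2:=N^{-1-c}\sqrt{\ln N}.
\end{equation}
Notice that $1/N\le\eta_N$.

\paragraph{Step 3: local energy.} Let $f\in H^1(\pi)$ satisfy $\nu(f)=0$ and, for all $\varphi$,
\begin{equation}\label{eq:f}
\cE(f,\varphi)=\int k\tilde g\varphi\,\rmd\pi+b\,a\nu(\varphi),\qquad\text{where } |\tilde g|\le1 \text{ and } 0\le b\le1/N .
\end{equation}
By \eqref{eq:u} and \eqref{eq:psi}, this is the case for $f=u-\nu(u)$ and for $f=\psi-1$. We claim that
\begin{equation}\label{eq:local}
\int_{[i-1,i+1]\times\R^n}|\nabla f|^2\,\rmd\mu_V\lesssim a\,\eta_N^2 .
\end{equation}

Define $f_1$ by requiring that $\cE(f_1,\varphi)+a\nu(f_1\varphi)$ be equal to the right-hand side of \eqref{eq:f} for all $\varphi$. The solution of this problem is monotone in the source. By \eqref{eq:omega}, the sources $k\pi$ and $a\nu$ give the solutions $\omega$ and $1-\omega$. Hence $|f_1|\le\omega+1/N$ and $\nu(f_1^2)\lesssim\eta_N^2$. The remainder $f_2:=f-f_1$ satisfies $\cE(f_2,\varphi)=a\nu(f_1\varphi)$, so that
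\begin{equation}\label{eq:f2}
\cE(f_2)=a\nu(f_1f_2),\qquad \nu(f_2)=-\nu(f_1).
\end{equation}
By \eqref{eq:PI}, $\nu(f_2^2)\lesssim\nu(f_1f_2)+\nu(f_1^2)$. Hence $\nu(f_2^2)\lesssim\eta_N^2$ and $\nu(f^2)\lesssim\eta_N^2$.

Let $\vartheta(z)\in[0,1]$ be $1$-Lipschitz, equal to $1$ on $[i-1,i+1]$ and to $0$ outside $J$. Set $\mathcal D:=\nu(|\nabla(\vartheta f)|^2)$. We use the identity $|\nabla(\vartheta f)|^2=\nabla f\cdot\nabla(\vartheta^2f)+\vartheta'^2f^2$ and take $\varphi=\vartheta^2f$ in \eqref{eq:f}. This gives
\[
\mathcal D\le\frac1a\Big(\int_Jk\,\e^{-F}\rmd z\Big)\sup_{z\in J}\pi_z(|\vartheta f|)+\frac{\nu(|f|)}N+\nu(f^2).
\]
By \eqref{eq:PI} applied to $|\vartheta f|$, the supremum is $\lesssim\sqrt{\mathcal D}+\eta_N$. With \eqref{eq:moment}, we get $\mathcal D\lesssim\eta_N\sqrt{\mathcal D}+\eta_N^2$. This proves \eqref{eq:local}.

\paragraph{Step 4: conclusion.} Let $w:=u^+-u$ and $\alpha:=1-\e^{V-V^+}$, so that $0\le\alpha\le\un_{[i-1,i+1]}$. The right-hand side of \eqref{eq:u} does not depend on $V$. Consequently,
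\begin{equation}\label{eq:w}
\cE_{V^+}(w,\varphi)=\int\alpha\,\nabla u\cdot\nabla\varphi\,\rmd\mu_V,\qquad
\cE(w,\varphi)=\int\alpha\,\nabla u^+\cdot\nabla\varphi\,\rmd\mu_V .
\end{equation}
Take $\varphi=w$ in the first identity. Since $\cE\le\e\,\cE_{V^+}$, the bound \eqref{eq:local} for $u$ gives $\cE(w)\lesssim a\eta_N^2$. Hence $\Var_\nu(w)\lesssim\eta_N^2$, and \eqref{eq:local} also holds for $u^+=u+w$.

Now take $\varphi=\psi$ in the second identity. By \eqref{eq:psi}, and by \eqref{eq:local} for $u^+$ and $\psi$, we obtain $(a/N)|\nu(w)|\lesssim a\eta_N^2$. Altogether,
\[
\nu(|w|)\lesssim N\eta_N^2+\eta_N\le2N^{-c}\sqrt{\ln N},
\]
which proves the proposition.

\subsection{Proofs of Lemma~\ref{lem:tele} and Proposition~\ref{prop:period}}

\paragraph{Proof of Lemma~\ref{lem:tele}.} Let $K_\sigma$ be the event that the process is killed while its history is $\sigma$. The Markov property for the fixed bias $V_\sigma$, together with \eqref{eq:rec}, gives
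\begin{align*}
\mu_\sigma(q_\sigma u_\sigma)&=\E[g(X_\zeta)\un_{K_\sigma}]+\mu_\sigma(p_\sigma u_\sigma)\\
&=\E[g(X_\zeta)\un_{K_\sigma}]+\sum_i\mu_{\sigma i}(q_{\sigma i}u_{\sigma i})-R_\sigma .
\end{align*}
Sum over $\sigma\in\cG$ and use $\mu_\emptyset(q_\emptyset u_\emptyset)=\E[g(X^0_{\zeta^0})]$. The quantity to be bounded is the difference of two terms: the contribution to $\E[g(X_\zeta)]$ of the paths which reach $\partial\cG$, and $\sum_{\sigma\in\partial\cG}\mu_\sigma(q_\sigma u_\sigma)$. Both lie in $[0,P(\partial\cG)]$, which proves the lemma.

\medskip

The next lemma replaces the hypothesis of local equilibrium. It does not require the biased dynamics to mix within one period.

\begin{alem}\label{lem:fisher}
Assume A3. Let $|\sigma|=m$ and $f_\sigma:=\sqrt{p_\sigma+\delta_m}-\sqrt{\delta_m}$. Then $f_\sigma^2\le p_\sigma\le2f_\sigma^2+\delta_m$, and
\[
\cE_\sigma(f_\sigma)\le\frac{L_m^2}\tau\Big(\e^{-s\tau/2}P(\sigma)+\delta_m\Big).
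\]
\end{alem}

\begin{adem}
We omit the indices $\sigma$ and $m$. The first claim follows from $p=f^2+2f\sqrt\delta$.

A hill increases the bias by at most $1$. By A3, \eqref{eq:rec} and induction, $q$ and $p$ are bounded by $\e^{H+m}=\delta\,\e^{L-2}$. Hence $\varphi:=\ln(1+p/\delta)$ takes values in $[0,L]$. One has $|\nabla f|^2=\frac14\nabla p\cdot\nabla\varphi$. The Cauchy--Schwarz inequality applied to $f=\frac12\int_0^p(t+\delta)^{-1/2}\rmd t$ gives $f^2\le\frac14p\varphi$. Therefore
\[
4\,\cE(f)\le\cE(p,\varphi)=-\mu\big(\varphi\,\partial_tP_tq|_{t=\tau}\big)\le L\,\big\|\partial_tP_tq|_{t=\tau}\big\|_{L^\alpha(\mu)},
\]
where $\alpha:=L/(L-1)\in(1,2]$ and we used that $\mu$ has mass at most one.

By Stein's theorem (\cite[Chapter III]{Stein}, \cite[Chapter 3]{Ouh}), a symmetric sub-Markov semigroup extends to a holomorphic family of contractions of $L^\alpha$ in the sector $|\arg t|<\frac\pi2(1-|2/\alpha-1|)$. Here this angle is $\pi/L$, and its sine is at least $2/L$. Cauchy's estimate gives $\|\partial_tP_t\|_{L^\alpha\to L^\alpha}\le L/(2t)$. We apply it at $t=\tau/2$ to the function $P_{\tau/2}q$, whose norm is at most $\e^{-s\tau/2}\|q\|_{L^\alpha(\mu)}$. Finally,
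\[
\|q\|_{L^\alpha(\mu)}\le P(\sigma)^{1-1/L}(\delta\e^L)^{1/L}\le\e\,(P(\sigma)+\delta).
\]
Since $\e\le4$, the bound follows.
\end{adem}

\paragraph{Proof of Proposition~\ref{prop:period}.} We use the notation \eqref{eq:N} for $V=V_\sigma$, whose oscillation on each $J_i$ is at most $4\kappa$. For $0\le\varphi\le1$, Lemma~\ref{lem:fisher} gives
\begin{equation}\label{eq:loceq}
\int_{\X_i}p_\sigma\varphi\,\rmd\mu_\sigma\le4\,\nu_i(f_\sigma)^2\int_{\X_i}\varphi\,\rmd\mu_\sigma+r_{\sigma,i},
\end{equation}
where $r_{\sigma,i}:=4a_i\Var_{\nu_i}(f_\sigma)+\delta_m\mu_\sigma(\X_i)$. A point belongs to at most five windows, so by \eqref{eq:PI},
\begin{equation}\label{eq:rest}
\sum_ir_{\sigma,i}\lesssim\cE_\sigma(f_\sigma)+\delta_m .
\end{equation}

Take $\varphi=|u_{\sigma i}-u_\sigma|$. Proposition~\ref{prop:hill} implies
\[
\nu_i(\varphi)\lesssim\tau^{-c}\sqrt{\ln\tau}\,\Big(1+\frac\tau{N_i}\Big).
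\]
Indeed, if $N_i\le\tau$, use $(\tau/N_i)^c\le\tau/N_i$. If $N_i>\tau$, use $\sup_{t\ge1}t^{-c}\sqrt{\ln t}\le c^{-1/2}\lesssim1$. Moreover,
\[
a_i\nu_i(f_\sigma)^2\le\mu_\sigma(p_\sigma)\le\e^{-s\tau}P(\sigma),\qquad
\frac{\tau}{N_i}\,a_i\nu_i(f_\sigma)^2\le\tau\,\cE_\sigma(f_\sigma),
\]
the second bound by the definition of $N_i$. Insert these estimates in \eqref{eq:loceq} and sum over $i$. The proposition then follows from \eqref{eq:rest} and Lemma~\ref{lem:fisher}.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:hit}}

Set $C_0:=32\e^2/\hmin$ and $\kappa:=8\sqrt{\ln\tau}+8\ln C_0$. Let $\cG$ be the tree of the histories which satisfy, together with all their prefixes,
\begin{equation}\label{eq:good}
\forall i,\qquad v_\sigma(i)\le\ln(1/s)+\kappa+1,\qquad |v_\sigma(i)-v_\sigma(i+1)|\le\kappa .
\end{equation}
Their lengths are less than $m_0:=\lfloor d(\ln(1/s)+\kappa+1)/\hmin\rfloor+1$. For each $m$, one has $\sum_{|\sigma|=m}P(\sigma)\le1$ and $\sum_{|\sigma|=m}\delta_m=1/\tau$. Proposition~\ref{prop:period} and Lemma~\ref{lem:fisher} thus give
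\begin{equation}\label{eq:sums}
\sum_{\sigma\in\cG}|R_\sigma|\lesssim d\,m_0L_{m_0}^2\frac{\sqrt{\ln\tau}}{\tau^c},\qquad
\mathcal A:=\sum_{\sigma\in\cG}\big(\cE_\sigma(f_\sigma)+\delta_{|\sigma|}\big)\le\frac{3m_0L_{m_0}^2}\tau .
\end{equation}
It remains to bound $P(\partial\cG)$.

\paragraph{Height of the bias.} Suppose that $\sigma\in\cG$ and that $\sigma i$ violates the first condition in \eqref{eq:good}. Then $v_\sigma(i)>\ln(1/s)+\kappa$, so that $\e^{-V_\sigma}\le s\le k$ on $\X_i$. By \eqref{eq:rec} and Lemma~\ref{lem:fisher}, the sum of $P(\sigma i)$ over such $i$ is at most
\[
2\int kf_\sigma^2\,\rmd\pi+\delta_{|\sigma|}\le2\,\cE_\sigma(f_\sigma)+\delta_{|\sigma|}.
\]
These histories contribute at most $2\mathcal A$ to $P(\partial\cG)$.

\paragraph{Slope of the bias.} For $t\ge0$, consider the triples $(\sigma,i,j)$ with $\sigma\in\cG$, $j=i\pm1$ and $v_\sigma(i)-v_\sigma(j)\ge t$. Let $n_+(t)$ be the sum of $P(\sigma i)$ over these triples, and let $n_-(t)$ be the sum of $P(\sigma j)$. These are the mean numbers of hills which increase, respectively decrease, a step of size at least $t$. Clearly $n_+(t)\le2m_0$. The histories which violate the second condition in \eqref{eq:good} contribute at most $n_+(\kappa-1)$ to $P(\partial\cG)$.

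Let $t\ge2$ and fix $(i,j)$. Along a trajectory, the nonnegative quantity $(v(i)-v(j)-t+1)^+$ starts from $0$. Each hill counted in $n_-(t)$ decreases it by at least $\hmin$. Only a hill counted in $n_+(t-2)$ can increase it, and by at most $1$. Therefore
\begin{equation}\label{eq:updown}
\hmin\,n_-(t)\le n_+(t-2).
\end{equation}

Next, let $(\sigma,i)$ appear in a triple, and let $j$ be a neighbor of $i$ at which $v_\sigma$ is smallest. Then $V_\sigma\ge v_\sigma(j)+t/2$ on $\X_i$, while $V_\sigma=v_\sigma(j)$ on $[j-\frac14,j+\frac14]$. As $|F'|\le1$,
\[
\mu_\sigma(\X_i)\le2\e^{2-t/2}\mu_\sigma(\X_j).
\]
Since $\X_j\subset W_i$ and $f_\sigma^2\le p_\sigma$, we also have $\nu_i(f_\sigma)^2\mu_\sigma(\X_j)\le2P(\sigma j)+r_{\sigma,i}$. Then \eqref{eq:loceq} with $\varphi=1$ gives
\[
P(\sigma i)\le16\,\e^{2-t/2}P(\sigma j)+(1+8\e^2)\,r_{\sigma,i}.
\]
Each $(\sigma,i)$ appears in at most two triples. Summing, and using \eqref{eq:rest} and \eqref{eq:updown}, we get
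\[
n_+(t)\le C_0\,\e^{-t/2}\,n_+(t-2)+K\mathcal A,\qquad\text{with } K\lesssim1 .
\]
For $t\ge\kappa/2$, one has $C_0\e^{-t/2}\le\e^{-\kappa/8}\le1/2$. We apply the inequality at $t=\kappa-1,\kappa-3,\dots$ as long as $t\ge\kappa/2$, which is at least $\kappa/8$ times. This yields
\[
n_+(\kappa-1)\le2m_0\,\e^{-\kappa^2/64}+2K\mathcal A\le\frac{2m_0}\tau+2K\mathcal A .
\]

\paragraph{Conclusion.} We have shown that $P(\partial\cG)\lesssim m_0L_{m_0}^2/\tau$. With a constant $C$ depending only on $\hmin$,
\[
d\,m_0L_{m_0}^2\le C\,d^5\big(1+H+\ln(1/s)\big)^3(\ln\tau)^3 .
\]
In view of the value of $\kappa$, item (i) follows from \eqref{eq:sums} and Lemma~\ref{lem:tele}.

For item (ii), take $k=s$. No history of length $m_0$ belongs to $\cG$, so
\[
\e^{-1}\,\P(S_{m_0\tau}\le1/s)\le\E[\e^{-sS_{m_0\tau}}]=\P(\zeta>m_0\tau)\le P(\partial\cG).
\]
Since $m_0\le m_\star$ when $C$ is large enough, Theorem~\ref{thm:main} is proved.

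\paragraph{Proof of Corollary~\ref{cor:hit}.} The statement compares two finite Borel measures on $\X$, so it is enough to consider continuous functions $g$. Let $b\ge0$ be continuous on $\T$ with $\{b>0\}=O$. For $j\ge1$, apply Theorem~\ref{thm:main} to $k_j=s+jb$ and $g_j=jbg/k_j$. One has
\[
\E[g_j(X_\zeta)]=\E\int_0^\infty\e^{-sS_t}g(X_t)\;jb(Z_t)\exp\Big(-j\int_0^tb(Z_{t'})\,\rmd S_{t'}\Big)\rmd S_t .
\]
The inner integral vanishes for $t\le T$ and is positive for $t>T$. By continuity of the paths and dominated convergence, the expectation tends to $\E[\e^{-sS_T}g(X_T)]$ as $j\to\infty$, where the integrand is $0$ if $T=\infty$. The same holds for $X^0$. Since $\varepsilon$ does not depend on $j$, the corollary follows.

\subsection{Proof of Theorem~\ref{thm:sharp}}

We take the potential of Section~\ref{sec:example}, in the units of Section~\ref{sec:scaling}, and start from $\pi$. The parameter $\eta$ is fixed so small that
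\begin{equation}\label{eq:eta}
c\Delta+23\eta<c'(\Delta-3\eta),
\end{equation}
and $\beta\to\infty$. In particular $26\eta<(1-c)\Delta$.

Choose $\delta\in(0,\frac12)$ with $4\Delta\delta^2\le\eta$. Let $k_0$ be a fixed continuous function of $\tilde z$ such that $\un_{[-\delta,\delta]}\le k_0\le\un_{[-2\delta,2\delta]}$. Set
\[
s:=\e^{-\beta(\Delta-3\eta)},\qquad \tau:=18\eta\beta/s,\qquad k:=s+k_0,\qquad g:=k_0/k .
\]
Then $d+\rho^{-1}+\ln(1/s)=O(\ln\tau)$. Below, $\kappa$ is fixed, so the constants hidden in $\lesssim$ are $\e^{o(\beta)}$. The period is so long that the first hill will dominate the error.

Let $i$ be the stratum which contains $\tilde z=-1$. The symbols $J,a,\nu$ refer to this stratum and to $V=0$, and we write $u=u_\emptyset$ and $\cE=\cE_\emptyset$. The form of $F_0$ gives
\begin{equation}\label{eq:weights}
\pi(k_0)\le s\,\e^{-2\eta\beta+o(\beta)},\qquad \pi(\X_j)\ge\e^{-\eta\beta-o(\beta)}\quad\text{for }|j-i|\le2 .
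\end{equation}
Every $z$ is joined to the minimum of $F$ by an arc on which $F\le F(z)$. Integrating $\bar f'$ along this arc gives $\Var_\pi(\bar f)\le d^2\pi(|\bar f'|^2)$. With \eqref{eq:LSI} and \eqref{eq:cov}, we obtain
\begin{equation}\label{eq:global}
\Var_\pi(f)\le K\,\pi(|\nabla f|^2),\qquad\text{where } 1\le K=\e^{o(\beta)} .
\end{equation}

\paragraph{Step 1: the variance of $u$ in the window.} Let $\omega_0$ and $\omega_s$ solve the first equation in \eqref{eq:omega}, with the source $k\pi$ replaced by $k_0\pi$ and by $s\pi$ respectively. Decompose $f=u-\nu(u)=f_1+f_2$ as in Step 3 of Section~\ref{sec:proofhill}. Then
\[
f_1=(1-\nu(u))\,\omega_0-\nu(u)\,\omega_s .
\]
By \eqref{eq:f2}, $\nu(f_1f_2)\ge0$, so that $\Var_\nu(u)\ge\nu(f_1^2)$. Taking $\varphi=1$ in \eqref{eq:u} gives $s\pi(u)\le\pi(k_0)$. Hence $\nu(u)\le\pi(u)/a\to0$ by \eqref{eq:weights}.

We first bound $\omega_s$ from above. One has $\cE(\omega_s)+a\nu(\omega_s^2)=s\pi(\omega_s)$. By \eqref{eq:global},
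\[
\pi(\omega_s)^2\le2\nu(\omega_s^2)+\frac2a\Var_\pi(\omega_s)\le\frac{2Ks}a\,\pi(\omega_s).
\]
Therefore $\nu(\omega_s^2)\le2Ks^2/a^2\le\e^{-2\beta(\Delta-4\eta)+o(\beta)}$.

We next bound $\omega_0$ from below, working in the physical units of \eqref{eq:phys}. Consider the path $x(t)=(-\e^{-t},0)$. By \eqref{eq:saddle}, its action on any time interval is at most
\[
\frac14\int_0^\infty|\dot x+\nabla\tilde U(x)|^2\,\rmd t=\frac{(1+c)^2+\tilde M^2}8=\frac{1+c}4 .
\]
Fix $t_1$ with $\e^{-t_1}<\delta/2$, and a small $\delta'\in(0,\delta/2)$. Let $\mathcal B$ be the set of the points of the window with $|\tilde y|\le1/\beta$. It shrinks to $x(0)$ as $\beta\to\infty$. We use the Freidlin--Wentzell lower bound \cite[Section 5.6]{DZ}. Uniformly over starting points in $\mathcal B$, the process stays within distance $\delta'$ of $x(\cdot)$ during $[0,t_1+1]$ with probability at least $\e^{-\beta(1+c)/4-o(\beta)}$.

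One unit of physical time corresponds to a time of order $\beta$ for \eqref{eq:OL}. On this event, the process \eqref{eq:OL} therefore spends a time $O(\delta'\beta)$ in the window, and later a time of order $\beta$ in $\{k_0=1\}$. Since $\delta'$ is arbitrary, the Feynman--Kac formula gives $\omega_0\ge\e^{-\beta(1+c)/4-o(\beta)}$ on $\mathcal B$. Moreover $\nu(\mathcal B)=\e^{-\beta(1-c^2)\Delta+o(\beta)}$, and $(1-c^2)\Delta+\frac{1+c}2=(1+c)\Delta$. Thus
\[
\nu(\omega_0^2)\ge\e^{-\beta(1+c)\Delta-o(\beta)}.
\]
As $8\eta<(1-c)\Delta$, the term $\omega_s$ is negligible, and
\begin{equation}\label{eq:varlow}
\Var_\nu(u)\ge\e^{-\beta(1+c)\Delta-o(\beta)} .
\end{equation}

\paragraph{Step 2: the first hill.} For a history $j$ of length one, set
\[
w_j:=u_j-u,\qquad D_j:=\int(1-\e^{-V_j})|\nabla u|^2\,\rmd\pi .
\]
By \eqref{eq:u}, $\cE(1-u,\varphi)=s\pi(\varphi)$. Take $\varphi=1-u$ in the second identity of \eqref{eq:w}, and $\varphi=w_j$ in the first. This gives
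\[
s\,\pi(w_j)=-D_j-\cE_j(w_j).
\]
By \eqref{eq:global}, $\Var_\pi(w_j)\le\e K\cE_j(w_j)$. Since $p_\emptyset\le1$, the Cauchy--Schwarz inequality yields
\[
\int_{\X_j}p_\emptyset w_j\,\rmd\pi\le-\frac{P(j)}s\big(D_j+\cE_j(w_j)\big)+\sqrt{\e KP(j)\,\cE_j(w_j)}\le-\frac{P(j)D_j}s+Ks .
\]

One has $p_\emptyset(x)=\e^{-s\tau}\E_x[\exp(-\int_0^\tau k_0(Z^0_t)\rmd t)]$. By stationarity, $\pi(1-\e^{s\tau}p_\emptyset)\le\tau\pi(k_0)$. With \eqref{eq:weights}, this shows that $P(j)\ge\e^{-19\eta\beta-o(\beta)}$ for $|j-i|\le2$. Moreover, $\sum_{|j-i|\le2}(1-\e^{-V_j})\ge1-\e^{-\hmin/2}$ on $J$. By \eqref{eq:PI}, \eqref{eq:weights} and \eqref{eq:varlow},
\[
\sum_{|j-i|\le2}D_j\ge\e^{-o(\beta)}a\Var_\nu(u)\ge\e^{-\beta((1+c)\Delta+\eta)-o(\beta)} .
\]
Summing over all $j$, we obtain
\begin{equation}\label{eq:first}
R_\emptyset\le-\e^{-\beta(c\Delta+23\eta)-o(\beta)}+s\,\e^{o(\beta)} .
\end{equation}

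\paragraph{Step 3: the other hills.} Fix an integer $m_1\ge\Delta/(18\eta)$. Let $\cG$ be the tree of all histories of length less than $m_1$, and take $\kappa=m_1$. The killing rate is at least $s$, so $\sum_{|\sigma|=m}P(\sigma)\le\e^{-ms\tau}=\e^{-18m\eta\beta}$. Hence $P(\partial\cG)\le s$, and Proposition~\ref{prop:period} gives
\[
\sum_{\sigma\in\cG,\ \sigma\ne\emptyset}|R_\sigma|\le\e^{o(\beta)}\big(\tau^{-c}\e^{-27\eta\beta}+\tau^{-1}\big)\le\e^{-\beta(c\Delta+24\eta)+o(\beta)}+s\,\e^{o(\beta)} .
\]
By \eqref{eq:eta}, $c\Delta+23\eta<\Delta-3\eta$. All these terms are thus negligible compared with the first term in \eqref{eq:first}. Lemma~\ref{lem:tele} gives
\[
\E[g(X_\zeta)]-\E[g(X^0_{\zeta^0})]\le-\e^{-\beta(c\Delta+23\eta)-o(\beta)} .
\]
Finally, $\ln\tau=\beta(\Delta-3\eta)+o(\beta)$. By \eqref{eq:eta}, the right-hand side is at most $-\tau^{-c'}$ for large $\beta$. This proves Theorem~\ref{thm:sharp}.

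\end{document}
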